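# Exact hysteretic boundaries of injection locked spin torque oscillators under general forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.**

We determine the hysteretic boundaries of an injection locked spin torque oscillator from the general oscillator equation, whose forcing has power dependent components $\varepsilon_1(p)\cos\psi$ and $\varepsilon_2(p)\sin\psi$. For a general forcing, these boundaries were known only through a phenomenological formula or a pendulum approximation. We prove three results. (i) Under explicit conditions that involve no small parameter, the unsynchronized states are limited by two dc currents given by a minimax formula. Between these currents the phase stays bounded. (ii) For strong nonisochronicity, the hysteretic boundaries follow the classical pendulum curve with a shift linear in the drive. Its weak damping coefficient is found in closed form for any forcing. (iii) At high driving amplitude and weak damping, each boundary is the extremum of a contour average, with a controlled error. It leaves the homoclinic line when the saddle crosses the Takens-Bogdanov power. Explicit boundaries are derived for the in-plane oscillator driven by an rf current or an rf field.

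## 1. INTRODUCTION

Spin torque nano-oscillators (STNOs) lock to microwave currents and fields over wide frequency ranges, because their frequency depends strongly on their power [1]. The same property makes the locking hysteretic [2,3]. In part of the Arnold tongue (the "P/Q region"), the synchronized state coexists with an unsynchronized one. Locking is guaranteed only between the two hysteretic boundaries $\eta_\pm$, which therefore set the useful range of a device.

These boundaries have been approached in three ways. (i) *Specific geometries:* Melnikov estimates exist for a uniaxial STNO in a circularly polarized field [3,4], and vortex oscillators have been studied with a reduced model [5]. (ii) *Pendulum approximation:* Chen et al. [6] reduce a weakly forced nonlinear oscillator to a damped pendulum with constant torque, whose homoclinic line is classical [7–11]. The two boundaries are then symmetric. (iii) *General forcing:* Hem, Buda-Prejbeanu and Ebels derived an oscillator equation covering all the basic forcing torques [12] and analyzed its bifurcations [13]. They proposed that $\eta_\pm$ equals plus or minus the resonant frequency of the locked state. They present this relation as an estimate, and their simulations show an asymmetry that it does not contain.

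To our knowledge, the hysteretic boundaries of the general equation have not been derived. The dependence of their asymmetry on the forcing is unknown, and so is the range in which a homoclinic line is the true boundary.

In this article, we answer these questions while keeping the phase forcing $\varepsilon_2$ and all power dependencies. We use two properties. First, every forcing of this family, even a dissipative one, is Hamiltonian for a suitable area element. Second, the dynamics is monotone in the dc current. The tools are classical: rotated vector fields [14], minimax principles of the kind used for front speeds [15], and Melnikov integrals [4,9]. The pendulum curve and its slope $4/\pi$ are also known. The new results are the global threshold theorem, the asymmetry law and the finite amplitude formula for a general forcing.

Part 2 presents the oscillator and its energy balance. Part 3 gives the exact thresholds. Part 4 converts them into a law for $\eta_\pm$, and Part 5 treats high driving amplitudes. The proofs are in the Appendices.

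## 2. DESCRIPTION OF THE OSCILLATOR

### 2.A Oscillator equation

The power $p$ and the phase difference $\psi$ of an STNO driven at the order $n$ obey [12,13]:

$$\dot p=2p\,[-\Gamma(p)+a_g\varepsilon_1(p)\cos\psi] \tag{1a}$$

$$\dot\psi=n\omega(p)-\omega_g+a_gn\varepsilon_2(p)\sin\psi \tag{1b}$$

Here $a_g>0$ and $\omega_g$ are the amplitude and the frequency of the generator. We write $\Gamma=\Gamma_+-\zeta\Gamma_-$, where $\zeta=J_{dc}/J_{cr}$ is the reduced dc current. The free running power $p_0$ solves $\Gamma(p_0)=0$. At this power we set $N=\omega'$, $\Gamma_p=p_0\Gamma'$ and $\nu=Np_0/\Gamma_p$. The frequency mismatch is $\delta=\omega_g-n\omega(p_0)$.

The symmetric locking range and the resonant frequency are:

$$\Delta\Omega_S=n|\nu|\varepsilon_1(p_0)a_g,\qquad \omega_r=\sqrt{2\Gamma_p\Delta\Omega_S} \tag{2}$$

The estimate of Ref. [13] is $\eta_\pm=\pm\omega_r$, with an onset of hysteresis at $\Delta\Omega_S=2\Gamma_p$.

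Let $\sigma=\mathrm{Sign}(N)$. From now on we replace $\psi$ by $\sigma\psi$. Eq. 1a is unchanged and Eq. 1b becomes:

$$\dot\psi=V(p,\psi)=\sigma[n\omega(p)-\omega_g]+a_gn\varepsilon_2(p)\sin\psi \tag{3}$$

We work in a power window $W=[p_1,p_2]$, with $p_1>0$, and assume throughout:

**(H1)** The coefficients are analytic near $W$, with $\varepsilon_1>0$, $\Gamma_->0$ and $(\Gamma_+/\Gamma_-)'>0$.

**(H2)** $|\omega'|>a_g|\varepsilon_2'|$ on $W$, and for each $\psi$ the equation $V=0$ has a root $p_c(\psi)$ inside $W$.

The inequality gives $\partial_pV>0$. The phase thus advances above the *nullcline* $p_c(\psi)$ and recedes below it. We denote by $p_g=p_c(0)$ the power at which $n\omega=\omega_g$. An unsynchronized state is a *running cycle*, that is, a periodic orbit along which $\psi$ changes by $\pm2\pi$.

For the in-plane oscillator (IP-STNO) of Ref. [13], $\omega$ and $\Gamma$ are linear in $p$ and $N<0$. We use the same three forcings:

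- *Case "Dx2"* (rf current): $n=2$, $\varepsilon_1\propto p$ and $\varepsilon_2=0$.
- *Case "Cx2"* (longitudinal rf field): $n=2$ and $\varepsilon_1=-\varepsilon_2$ is constant.
- *Case "Cy1"* (transverse rf field), taken at lowest order in the power: $n=1$ and $\varepsilon_1=-\varepsilon_2\propto p^{-1/2}$.

In the first two cases, the inequality in (H2) holds at every amplitude.

### 2.B Energy balance

We introduce two positive weights, which depend only on the forcing:

$$\mu(p)=\exp\left(-\int^p\frac{n\varepsilon_2}{2p\,\varepsilon_1}\,dp\right),\qquad \rho(p)=\frac{\mu}{2p\,\varepsilon_1} \tag{4}$$

We then define an energy $H$, a friction $D$ and a gain $G$:

$$H=\sigma\int_{p_g}^p\rho\,(n\omega-\omega_g)\,dp-a_g\mu\sin\psi,\qquad D=2p\rho\,\Gamma,\qquad G=2p\rho\,\Gamma_- \tag{5}$$

Since $\mu'=-n\varepsilon_2\rho$, the oscillator equation is exactly:

$$\rho\,\dot p=-\partial_\psi H-D(p),\qquad \rho\,\dot\psi=\partial_pH,\qquad\text{so that}\qquad \dot H=-D(p)\,\dot\psi \tag{6}$$

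The area $\rho\,dp\,d\psi$ contracts at the rate $D'/\rho$. The Takens-Bogdanov power of Ref. [13] is therefore the solution of $D'(p_{TB})=0$.

For a conservative forcing, $n\varepsilon_2=-2(p\varepsilon_1)'$ and $\rho$ is constant. A linear $\Gamma$ then gives $D\propto p(p-p_0)$ and $p_{TB}=p_0/2$. This explains why Ref. [13] finds the same threshold for its two field forcings.

We call a trajectory *confined* if it stays inside $W$ for all $t\ge0$. To prove that cycles exist, we need the window to be wide enough:

**(H3)** The interior of $W$ contains a contour of $H$ that winds around the cylinder above the nullcline with $\Gamma>0$ on it, and one below the nullcline with $\Gamma<0$ on it.

By Eq. 6, every trajectory starting between these two contours is confined.

## 3. EXACT HYSTERETIC BOUNDARIES

### 3.A General thresholds

We fix $a_g$ and $\omega_g$ and vary the dc current. Let $p=y(\psi)$ be a continuous, piecewise $C^1$, $2\pi$-periodic curve inside $W$. The current for which the flow is tangent to this curve at the phase $\psi$ is:

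$$Z[y](\psi)=\frac{1}{\Gamma_-(y)}\left[\Gamma_+(y)-a_g\varepsilon_1(y)\cos\psi+\frac{y'\,V(y,\psi)}{2y}\right] \tag{7}$$

Indeed, Eq. 6 gives:

$$G(y)\,(Z[y]-\zeta)=D(y)+\frac{d}{d\psi}H(y(\psi),\psi)=-\rho\,(\dot p-y'\dot\psi) \tag{8}$$

We define two thresholds, using the curves lying strictly above or strictly below the nullcline:

$$\boxed{\;\zeta_\uparrow=\inf_{y>p_c}\ \max_\psi Z[y],\qquad \zeta_\downarrow=\sup_{y<p_c}\ \min_\psi Z[y]\;} \tag{9}$$

**Theorem 1.**

*(a) If $\zeta<\zeta_\uparrow$, the phase of every confined trajectory is bounded above. If $\zeta>\zeta_\downarrow$, it is bounded below. If both inequalities hold, then after the first zero of $\dot\psi$ the phase stays in an interval of length at most $2\pi$.*

*(b) Assume (H3). If $\zeta>\zeta_\uparrow$, a nonempty open set of initial states converges to running cycles with $\dot\psi>0$. If $\zeta<\zeta_\downarrow$, the same holds with $\dot\psi<0$.*

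The proof is in Appendix A. It uses no expansion in the drive or in the damping, and it does not assume a particular type of bifurcation. Any trial curve gives a rigorous bound on one threshold.

The stationary states are the points of the nullcline where $\zeta=\zeta_{st}(\psi)$, with $\zeta_{st}=Z[p_c]$. The outer saddle-node boundaries are thus the extreme values of $\zeta_{st}$. Taking $y=p_c\pm\epsilon$ in Eq. 9 and letting $\epsilon\to0$ gives:

$$\zeta_\uparrow\le\max\zeta_{st},\qquad \zeta_\downarrow\ge\min\zeta_{st} \tag{10}$$

Stationary and running states coexist in the gaps left by these inequalities.

### 3.B Contracting case

More can be said when the area contracts everywhere in the window. This holds in any window for "Dx2", and above $p_0/2$ for the field forcings.

**Corollary.** *Suppose that $D'>0$ on $W$.*

*(i) There is at most one running cycle, and it is exponentially stable.*

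*(ii) If $\zeta_\downarrow<\zeta<\zeta_\uparrow$, every confined trajectory converges to a stationary state.*

*(iii) If $\varepsilon_2=0$, the inequality $\zeta>\zeta_\uparrow$ is preserved when $p_g$ decreases in $W$, and $\zeta<\zeta_\downarrow$ is preserved when $p_g$ increases.*

The proof is in Appendix B. By (iii), the Arnold tongue of such a power forcing has a single hysteretic boundary on each side, whatever the driving amplitude.

## 4. HYSTERESIS LAW AND ASYMMETRY

### 4.A General expression

We now fix $p_0$ and vary $\delta$. We also multiply $\Gamma_\pm$ by a factor $\lambda>0$, so that $|\nu|\propto1/\lambda$. The parameters $a_g$ and $\lambda$ are equivalent to:

$$s=\frac{\omega_r}{n|N|p_0},\qquad \alpha=\frac{2\Gamma_p}{\omega_r},\qquad\text{with}\qquad s\,\alpha=\frac{2}{n|\nu|} \tag{11}$$

The number $s$ measures the relative power modulation during a phase slip. The number $\alpha$ is a reduced damping, not the Gilbert constant.

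We use the following known facts on the pendulum $\psi''+\alpha\psi'-\cos\psi=j$ [7–11]. There is a critical damping $\alpha_c\approx1.19$. For $0<\alpha<\alpha_c$, a saddle loop with $\psi'>0$ winds around the cylinder at a torque $j=T(\alpha)<1$. The function $T$ is continuous, and $T(\alpha)/\alpha\to4/\pi$ as $\alpha\to0$. At $\alpha=\alpha_c$ and $j=1$, the loop returns to the saddle-node along its strong stable branch.

**Theorem 2.** *Let $\alpha_1<\alpha_c$. There are a window around $p_0$ and constants $s_0,c_0>0$ such that the following holds for $0<\alpha\le\alpha_1$, $0<s\le s_0$ and $|\delta|\le c_0n|N|p_0$. For $\eta_-<\delta<\eta_+$, every confined trajectory converges to a stationary state. For $\delta$ outside $[\eta_-,\eta_+]$, there is a unique running cycle, which is stable. The boundaries are:*

$$\boxed{\;\eta_\pm=\pm\,\Delta\Omega_S\,T(\alpha)+2\sigma\kappa\,a_g\varepsilon_1(p_0)+\omega_r\,O(s^2+s\alpha^2)\;} \tag{12}$$

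*where, with all functions evaluated at $p_0$:*

$$\boxed{\;\kappa=\Big(\frac{8}{\pi^2}-\frac23\Big)\Big(1-\frac{n\varepsilon_2}{\varepsilon_1}\Big)+\Big(\frac43-\frac{8}{\pi^2}\Big)\frac{p_0\varepsilon_1'}{\varepsilon_1}+\frac{p_0\omega''}{3\omega'}-\Big(1-\frac{8}{\pi^2}\Big)\frac{p_0\Gamma''}{\Gamma'}\;} \tag{13}$$

*For $\alpha$ in a compact subset of $(\alpha_c,\infty)$, with $s$ and $|\delta|/(n|N|p_0)$ small, both relations in Eq. 10 are equalities. There is then no P/Q region.*

The proof is in Appendix C. For $\alpha<\alpha_c$, the stable stationary state still exists at $\eta_\pm$ because $T<1$, so the locking is hysteretic. The theorem changes the estimate of Ref. [13] in three ways.

*Onset:* as $|\nu|\to\infty$, hysteresis starts at $\Delta\Omega_S=2\Gamma_p/\alpha_c^2\approx1.4\,\Gamma_p$ for every forcing, instead of $2\Gamma_p$.

*Width:* the half-width is $(\eta_+-\eta_-)/2=\omega_r[4/\pi+O(\alpha^2+s^2)]$. The proportionality to the resonant frequency is confirmed, but with the pendulum constant $4/\pi$ instead of 1.

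*Asymmetry:* both boundaries shift by $2\sigma\kappa a_g\varepsilon_1$. Relative to the width, this shift grows as $\sqrt{a_g}$. The phase forcing contributes at the same order as the power forcing, so it cannot be dropped even when $|\nu\varepsilon_1/\varepsilon_2|\gg1$.

### 4.B Applications to the IP-STNO

For linear $\omega$ and $\Gamma$, Eq. 13 gives:

| Forcing | $n\varepsilon_2/\varepsilon_1$ | $p_0\varepsilon_1'/\varepsilon_1$ | $\kappa$ |
|---|---|---|---|
| "Dx2" | $0$ | $1$ | $2/3$ |
| "Cx2" | $-2$ | $0$ | $24/\pi^2-2\approx0.43$ |
| "Cy1" (lowest order) | $-1$ | $-1/2$ | $20/\pi^2-2\approx0.03$ |

Since $N<0$, all three have $|\eta_-|>\eta_+$ for small $\alpha$ and $s$. Ref. [13] suggested the curvature of $\omega(p)$ as the origin of the asymmetry. Eq. 13 contains this contribution, but the asymmetry remains when $\omega''=0$.

## 5. HIGH DRIVING AMPLITUDE REGIME

### 5.A General boundaries

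We now let $\lambda\to0$ at fixed $a_g$ and $\omega_g$, so that $s$ is no longer small.

Let $E_c(\psi)=H(p_c(\psi),\psi)$. Since $E_c'=-a_g\mu\cos\psi$, the energy $H$ has a single saddle. It lies at $\psi=-\pi/2$, with power $p_s=p_c(-\pi/2)$ and energy $E_s=\max E_c$. We assume that its separatrix lies inside $W$.

For $E\ge E_s$, let $y_E^\uparrow$ and $y_E^\downarrow$ be the branches of the contour $H=E$ above and below the nullcline. With $\langle\cdot\rangle$ the average over $\psi$, we define:

$$\bar\zeta_{\uparrow,\downarrow}(E)=\frac{\langle p\rho\,\Gamma_+\rangle}{\langle p\rho\,\Gamma_-\rangle}\qquad\text{on }p=y_E^{\uparrow,\downarrow}(\psi) \tag{14}$$

**Theorem 3.** *With $E\ge E_s$ ranging over the contours contained in $W$:*

$$\boxed{\;\zeta_\uparrow=\min_E\bar\zeta_\uparrow(E)+O(\lambda),\qquad \zeta_\downarrow=\max_E\bar\zeta_\downarrow(E)+O(\lambda)\;} \tag{15}$$

*Evaluate $D$ at the current $\bar\zeta_\uparrow(E_s)$.*

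*(i) If $D'>0$ on $[p_s,p_2]$, then for small $\lambda$ the boundary is a saddle loop and $\zeta_\uparrow=\bar\zeta_\uparrow(E_s)+O(\lambda^2)$.*

*(ii) If $D'(p_s)<0$, then $\min_E\bar\zeta_\uparrow<\bar\zeta_\uparrow(E_s)$.*

*The mirror statements hold for $\zeta_\downarrow$, with $[p_1,p_s]$ in (i).*

The proof is in Appendix D. The value $\bar\zeta(E_s)$ is the usual Melnikov estimate of the homoclinic line. In case (ii), the saddle has passed below the Takens-Bogdanov power, and this estimate misses the hysteretic boundary by an amount that does not vanish with the damping. Eq. 15 holds on both sides of this change.

### 5.B Applications to the IP-STNO

For a linear $\Gamma$, the condition $\zeta=\bar\zeta(E)$ reads $p_0=\langle\rho p^2\rangle/\langle\rho p\rangle$. The formulas below are the limits $\lambda\to0$, for a window containing the separatrix. They are derived in Appendix E.

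*Case "Dx2".* Here $D\propto1-p_0/p$ is increasing, so both boundaries are saddle loops. Let $X_+\ge1\ge X_-$ be the roots of $X-1-\ln X=s^2(1+\sin\psi)$. The two boundaries are:

$$\frac{\eta}{2Np_0}=\langle X_\pm\rangle-1=\pm\frac4\pi s+\frac23s^2\pm\frac{8}{27\pi}s^3-\frac{s^4}{45}+O(s^5) \tag{16}$$

*Case "Cx2".* Eq. 1 is here the normal form of the 1:2 resonance, whose contour integrals are classical [16]. The saddle loop line has a parametric form, with $-\pi/2<\vartheta<\pi/2$:

$$R(\vartheta)=\frac{(\frac\pi2+\vartheta)(1+2\sin^2\vartheta)+3\sin\vartheta\cos\vartheta}{\frac\pi2+\vartheta+\sin\vartheta\cos\vartheta},\qquad s^2=\frac{\sin^2\vartheta}{R},\qquad \frac{\eta}{2Np_0}=\frac1R-1 \tag{17}$$

For $N<0$, the branch $\vartheta<0$ is the boundary $\eta_-$ at every amplitude. The branch $\vartheta>0$ is the boundary $\eta_+$ only while $p_s>p_0/2$, that is, while $2\cos^2\vartheta>R(\vartheta)$.

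This condition fails at $\vartheta\approx0.44$, or $s\approx0.34$. With the parameters of Ref. [13] and $p_0=0.093$, this corresponds to a driving field of about 1.4 kA/m. At larger fields, $\eta_+$ must be taken from the minimum in Eq. 15.

The expansion of Eq. 17 is $\eta/(2Np_0)=\pm4s/\pi+(24/\pi^2-2)s^2+O(s^3)$. Eqs. 16 and 17 thus reproduce two values of $\kappa$ by an independent calculation. As an example, at $s=0.2$ they give:

| | $\eta_+/\omega_r$ | $\eta_-/\omega_r$ |
|---|---|---|
| Estimate of Ref. [13] | $1$ | $-1$ |
| Pendulum limit [6] | $1.27$ | $-1.27$ |
| "Dx2", Eq. 16 | $1.14$ | $-1.41$ |
| "Cx2", Eq. 17 | $1.19$ | $-1.37$ |

### 5.C Comparison with published simulations

In the macrospin simulations of Ref. [13], $\omega_r$ describes the positive branch better than the negative one, and the error on the negative branch grows with the drive. Both trends agree with our results.

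The agreement is not quantitative. Ref. [13] reports errors of at most 15% and a similar asymmetry for all three forcings. We find a larger deviation on the negative branch and an asymmetry that depends on the forcing. Our theorems concern Eq. 1 and we have performed no simulations, so the origin of this difference remains open.

## 6. CONCLUSION

The hysteretic boundaries of the general oscillator equation are two thresholds in the dc current, given exactly by Eq. 9. For a strongly nonisochronous STNO they reduce to Eq. 12, which corrects the width and the onset proposed in Ref. [13] and gives the asymmetry in terms of the forcing. At high driving amplitude they follow from Eq. 15, which also shows when the homoclinic line ceases to be the boundary.

The most direct experimental test is the position of the center of the hysteretic range. It should move linearly with the drive, at a rate set by $\kappa$. Thermal fluctuations and the accuracy of the reduction from the magnetization dynamics to Eq. 1 have not been addressed.

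## APPENDIX A : PROOF OF THEOREM 1

The change $(p,\psi,\zeta)\to(-p,\pi-\psi,-\zeta)$ preserves the form of Eq. 6, including the signs of $G$ and $D'$. It exchanges the two sides of the nullcline. In all the proofs it is therefore enough to treat $\zeta_\uparrow$.

Above the nullcline $\partial_pH>0$, and on it $\partial_p^2H>0$. A curve $y\ge p_c$ is thus determined by its energy $E(\psi)=H(y,\psi)\ge E_c(\psi)$, and two such curves satisfy:

$$|y-\tilde y|\le C\left|\sqrt{E-E_c}-\sqrt{\tilde E-E_c}\right| \tag{A1}$$

Here and below, $C$ and $c$ denote positive constants. We call *admissible* the curves allowed in the definition of $\zeta_\uparrow$. Along an orbit, $Z[y]=\zeta$.

**Lemma 1.** *Each of the following objects, if it exists inside $W$, implies $\zeta\ge\zeta_\uparrow$:*

*(i) an orbit arc $y>p_c$ over $[\psi_0,\psi_0+2\pi]$ with $y(\psi_0+2\pi)\ge y(\psi_0)$;*

*(ii) an orbit with $V>0$ and $\psi\to+\infty$;*

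*(iii) a saddle loop that winds once with $V>0$.*

*Proof.* (i) If the end values are equal, $y$ is admissible. Otherwise, replace a short final piece of the arc by a straight segment descending to the value $y(\psi_0)$. On this segment $V\ge c$, and $y'$ is as negative as we wish. Eq. 7 then gives $Z<\zeta$ there. The new curve is admissible and has $\max Z=\zeta$.

(ii) If (i) never applies, the successive turns $y_k(\psi)=y(\psi+2\pi k)$ decrease strictly with $k$. The energy $e_k>0$ lost in the $k$-th turn tends to zero. Add $e_k(\psi-\psi_0)/2\pi$ to the energy of that turn. For large $k$ this gives an admissible curve $\tilde y_k$, and by Eq. 8:

$$G\,(Z[\tilde y_k]-\zeta)=D(\tilde y_k)-D(y_k)+e_k/2\pi$$

The right-hand side tends uniformly to zero by Eq. A1.

(iii) Add a constant $e>0$ to the energy of the loop and let $e\to0$, as in (ii). ∎

**Proof of (a).** Let $\zeta<\zeta_\uparrow$ and take a nonstationary confined trajectory. If $V$ never vanishes, Lemma 1(ii) shows that $\psi$ is bounded above.

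At a zero of $V$ we have $\dot V=\partial_pV\,\dot p\ne0$, so $V$ changes sign. After its first zero, the trajectory is a succession of arcs that lie alternately above and below the nullcline. Each arc starts on the nullcline and is a graph over an interval $I_k$ of the real $\psi$ axis. The last arc, if there is one, lasts an infinite time.

An advancing arc has length at most $2\pi$. Otherwise it would be higher after one turn than at its start, and Lemma 1(i) would apply just after the starting point.

Two consecutive intervals share an endpoint and lie on the same side of it, so one contains the other. Suppose that $I_{k+1}\subset I_k$. If they are equal and arc $k+2$ exists, the orbit is periodic. If they differ, arc $k+2$ enters the region between arc $k$ and the nullcline. It cannot cross arc $k$, so $I_{k+2}\subset I_{k+1}$.

The intervals therefore either increase forever, or increase up to some rank and then decrease. In the first case, each lies in the interval of an advancing arc, so their union has length at most $2\pi$. In the second case, their union is a single $I_k$, which is bounded above. If also $\zeta>\zeta_\downarrow$, every $I_k$ has length at most $2\pi$, and so does the union. ∎

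**Proof of (b).** Take an admissible $y$ with $\max Z[y]<\zeta$. By Eq. 8, the flow crosses $y$ upward and $\langle D(y)\rangle<0$. Hence $\Gamma<0$ at some point of $y$, say at $\psi_0$. By (H1), this point lies below the upper contour of (H3), which the flow crosses downward.

Orbits that start between the two curves at $\psi_0$ remain between them, with $V\ge c$. Their return map is a continuous increasing map of a compact interval into itself. Every sequence of iterates converges to a fixed point, which is a running cycle. ∎

## APPENDIX B : CONTRACTING CASE

**Lemma 2.** *Let $z(\psi)$ be an orbit arc inside $W$ over $[\psi_0,\psi_0+2\pi]$, with $V>0$ in the interior and a stationary point at the right end. If $D$ is increasing on $[\min z,p_2]$, then $\zeta\le\zeta_\uparrow$.*

*Proof.* Let $y$ be admissible and set $f=H(y,\psi)-H(z,\psi)$. At the right end, $z=p_c$, so $f(\psi_0+2\pi)>0$ and $f(\psi_0+2\pi)\ge f(\psi_0)$. Thus $f$ has a positive maximum at some $\psi_1>\psi_0$. At this point $y>z$, and the left derivative of $f$ is nonnegative. Since $dH(z,\psi)/d\psi=-D(z)$, Eq. 8 gives:

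$$G(y)\,(Z[y]-\zeta)\ge D(y)-D(z)\ge0$$

Hence $\max Z[y]\ge\zeta$ for every admissible $y$. ∎

With Lemma 1(iii), this shows that a saddle loop satisfying the hypothesis of Lemma 2 can occur only at $\zeta=\zeta_\uparrow$.

**Proof of the Corollary.** (i) Two running cycles would bound an invariant annulus, which contradicts the contraction of area. The multiplier of a cycle is $\exp(-\oint D'/\rho\;dt)<1$.

(ii) The function $\zeta_{st}$ is analytic, and it is not constant because $\zeta_{st}(0)\ne\zeta_{st}(\pi)$. The stationary states are therefore isolated. By Theorem 1, the trajectory is bounded in the $(p,\psi)$ plane. A periodic orbit or a closed chain of connecting orbits would enclose an invariant region of positive area, which is impossible. The Poincaré-Bendixson theorem then gives convergence to a stationary state.

(iii) Take $\mu=1$, so that $H=K(p;p_g)-a_g\sin\psi$. For $p>p_g$, the function $K$ increases when $p_g$ decreases. Given an admissible $y$ with $\max Z[y]<\zeta$ and a value $\tilde p_g<p_g$, define $\tilde y>\tilde p_g$ by $K(\tilde y;\tilde p_g)=K(y;p_g)$. Then $\tilde y<y$, so $D(\tilde y)<D(y)$, while $dH/d\psi$ is unchanged. Eq. 8 gives $\max Z[\tilde y]<\zeta$. ∎

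## APPENDIX C : PROOF OF THEOREM 2

**Scaling.** Set $p=p_0(1+sx)$, $\tau=\omega_rt$ and $d=\sigma\delta/\omega_r$. Since $s\omega_r=2a_g\varepsilon_1(p_0)$, Eqs. 1a and 3 become:

$$\frac{dx}{d\tau}=f_1(sx)\cos\psi-\alpha\,\frac{f_2(sx)}{s},\qquad \frac{d\psi}{d\tau}=\frac{f_3(sx)}{s}-d+s\,f_4(sx)\sin\psi \tag{C1}$$

with:

$$f_1=\frac{p\,\varepsilon_1(p)}{p_0\varepsilon_1(p_0)},\qquad f_2=\frac{p\,\Gamma(p)}{p_0\Gamma_p},\qquad f_3=\frac{\omega(p)-\omega(p_0)}{Np_0},\qquad f_4=\frac{n\varepsilon_2(p)}{2\varepsilon_1(p_0)}$$

We have $f_1(0)=1$ and $f_{2,3}(u)=u+O(u^2)$. Eq. C1 is therefore smooth in all its parameters, including zero or negative $s$ and $\alpha$. At $s=0$, it is the pendulum with torque $j=-\alpha d$. It has two exact symmetries:

$$(\psi,\tau,\alpha)\to(\pi-\psi,-\tau,-\alpha),\qquad (x,\psi,s,d)\to(-x,\pi-\psi,-s,-d) \tag{C2}$$

**The saddle loop.** Let $h=H/(a_g\mu(p_0))$. Eq. 6 reads $dh/d\psi=-\alpha\tilde D$, where $\tilde D=\rho f_2/(s\rho(p_0))$.

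Follow the upper unstable branch of the saddle, and the upper stable branch of the next saddle, to the section $\psi=\pi/2$. The difference of their values of $h$ is smooth in the parameters. It equals $-\alpha M$, where $M=\int\tilde D\,d\psi$ is taken along the two branches. The first symmetry exchanges the branches, so $M$ is smooth and even in $\alpha$.

On the pendulum loop, $v=d\psi/d\tau$ obeys $d(v^2/2)/d\psi=\cos\psi-\alpha d-\alpha v$. Differentiating with respect to $d$ and integrating along the two branches gives:

$$\partial_dM=\int_{-\infty}^{\infty}e^{\alpha\tau}\,v(\tau)\,d\tau>0\qquad(0\le\alpha<\alpha_c)$$

Here $\tau=0$ on the section. The implicit function theorem gives a loop at $d=-F(\alpha,s)$ for small $s$, uniformly on compact sets of $\alpha\in[0,\alpha_c)$. The function $F$ is smooth in $\alpha$, $s$ and $p_0$. It is even in $\alpha$ and satisfies $F(\alpha,0)=T(\alpha)/\alpha$. The second symmetry places the receding loop at $d=F(\alpha,-s)$.

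With $\kappa=-\partial_sF(0,0)$, the two loops lie at:

$$d=\pm\,T(\alpha)/\alpha+\kappa s+O(s^2+s\alpha^2) \tag{C3}$$

This is Eq. 12, because $\omega_r/\alpha=\Delta\Omega_S$. The half-width $[F(\alpha,s)+F(\alpha,-s)]/2$ is even in both $s$ and $\alpha$.

**The loops are the boundaries.** Choose $W$ so small that $\omega'\ne0$ and $D'>0$ on it, for all currents near the operating one. For small $s$ and $c_0$, the contours near the edges of $W$ are almost flat, and (H2) and (H3) hold.

Repeat the construction at each operating point $\tilde p_0$ in a small fixed interval around $p_0$, keeping $a_g$ and $\lambda$ fixed. The advancing loop occurs at a generator frequency $\Omega(\tilde p_0)=n\omega(\tilde p_0)-\sigma\omega_rF$. By Lemmas 1 and 2, at this frequency $\zeta_\uparrow=(\Gamma_+/\Gamma_-)(\tilde p_0)$.

The term $\omega_rF$ and its derivative in $\tilde p_0$ are $O(s)$. Hence $\sigma\Omega$ is increasing, and the range of $\Omega$ contains a fixed interval around $n\omega(p_0)$. For $\omega_g=\Omega(\tilde p_0)$, we obtain:

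$$\zeta>\zeta_\uparrow\iff p_0>\tilde p_0\iff d<-F(\alpha,s)$$

The same equivalences hold with the inequalities reversed. Theorem 1 and the Corollary now give the stated dynamics.

**Value of $\kappa$.** Define at $p_0$:

$$m=-\frac{n\varepsilon_2}{2\varepsilon_1},\qquad r=\frac{p_0\rho'}{\rho}=m-1-\frac{p_0\varepsilon_1'}{\varepsilon_1},\qquad k=\frac{p_0\omega''}{\omega'}-r,\qquad q=2+\frac{p_0\Gamma''}{\Gamma'}+r$$

Use the variable $\xi=x+srx^2/2$. Up to $O(s^2)$, and up to a constant in $h$:

$$h=\frac{\xi^2}{2}-d\,\xi-\sin\psi+s\left(\frac{k\xi^3}{6}-m\xi\sin\psi\right),\qquad \tilde D=\xi+\frac{sq\xi^2}{2}$$

At $\alpha=0$, the loop is the contour of $h$ through the saddle. With $v=\sqrt{2(1+\sin\psi)}$, it is $\xi=d+v+s\xi_1+O(s^2)$, where:

$$\xi_1=-k\left(\frac{d^2}{2}+\frac{d\,v}{2}+\frac{v^2}{6}\right)+m\left(\frac{d\,v}{2}+\sin\psi\right)$$

We have $\langle v\rangle=4/\pi$ and $\langle v^2\rangle=2$. At lowest order, $M=0$ gives $d=-4/\pi$. Then $\langle\xi_1\rangle=-k/3-8m/\pi^2$ and $\langle\xi^2\rangle=2-16/\pi^2$. At the next order, $M=0$ gives $d=-4/\pi+\kappa s$ with:

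$$\kappa=\frac{8m}{\pi^2}+\frac k3-\left(1-\frac{8}{\pi^2}\right)q$$

Substituting $m$, $k$ and $q$ yields Eq. 13.

**Case $\alpha>\alpha_c$.** For the pendulum at $j=1$, follow the upper strong stable branch of the saddle-node backward. Its initial slope increases with $\alpha$, and so does the right-hand side of $d(v^2/2)/d(-\psi)=\alpha v-1-\cos\psi$. The branch closes after one turn at $\alpha=\alpha_c$. For $\alpha>\alpha_c$, it therefore keeps $v>0$ over a complete turn.

For small $s$, the saddle-node persists at a value $d=-1/\alpha+O(s)$, where $\zeta=\max\zeta_{st}$. Its strong stable branch varies continuously, so Lemma 2 applies. With Eq. 10, it gives $\zeta_\uparrow=\max\zeta_{st}$. Varying the operating point as above covers all nearby generator frequencies. ∎

## APPENDIX D : PROOF OF THEOREM 3

Write $D=\lambda\hat D$ and $G=\lambda\hat G$. Let $\phi$ be the distance from $\psi$ to $-\pi/2$ modulo $2\pi$, so that $E_s-E_c\ge c\phi^2$. The function $\bar\zeta_\uparrow$ is smooth near the last contour that fits in $W$. Moving the upper limit of $E$ by $O(\lambda)$ thus changes its minimum by $O(\lambda)$, and we do so when needed.

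**Upper bound.** Take a contour $\bar y$ of energy $\bar E\ge E_s$ and set $\zeta=\bar\zeta_\uparrow(\bar E)$, so that $\langle\hat D(\bar y)\rangle=0$. Define a periodic curve $y$ by its energy:

$$E(\psi)=\bar E+C_1\lambda^2-\lambda\int_{-\pi/2}^{\psi}\hat D(\bar y)\,d\psi$$

The last term is at most $C\lambda\phi$ in modulus. For $C_1$ large enough, $E-E_c\ge c\phi^2/2+\lambda^2$, so $y$ is admissible. Eq. A1 gives $|y-\bar y|\le C\lambda$. By Eq. 8:

$$Z[y]-\zeta=\frac{\hat D(y)-\hat D(\bar y)}{\hat G(y)}=O(\lambda)$$

**Lower bound.** Take an admissible curve $y$ of energy $E(\psi)$, with $\zeta=\max Z[y]\le\zeta_\uparrow+1$. By Eq. 8, $f=-E'-\lambda\hat D(y)\ge0$. Its integral over a period is $\lambda\beta$, where $\beta=-\int\hat D(y)\,d\psi\ge0$. This inequality bounds $\zeta$ from below, and the previous step bounds it from above. Hence $\hat D$ and $\beta$ are bounded uniformly in $\lambda$.

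Let $\bar E=E(-\pi/2)>E_s$, and let $\bar y$ be its contour. Then $|E-\bar E|\le C\lambda\phi+\lambda\beta$.

For $X\ge0$ and $Y>0$, a bound $|X-Y|\le u+w$ with $u,w\ge0$ implies $|\sqrt X-\sqrt Y|\le u/\sqrt Y+\sqrt w$. We apply this with $Y=\bar E-E_c\ge c\phi^2$. Eq. A1 gives $|y-\bar y|\le C(\lambda+\sqrt{\lambda\beta})$, and therefore:

$$\int\hat D(\bar y)\,d\psi\le-\beta+C\lambda+C\sqrt{\lambda\beta}\le C'\lambda$$

This means $\bar\zeta_\uparrow(\bar E)\le\zeta+O(\lambda)$. Taking the infimum over $y$ completes the proof of Eq. 15.

**Case (i).** Define the splitting of the separatrix as in Appendix C, now as a function of $\zeta$ and $\lambda$. It equals $-\lambda M$, where $M=\int\hat D\,d\psi$ is smooth and even in $\lambda$. At $\lambda=0$, $M$ vanishes at $\zeta=\bar\zeta_\uparrow(E_s)$, and $\partial_\zeta M=-\int\hat G\,d\psi\ne0$. A saddle loop therefore exists at $\zeta=\bar\zeta_\uparrow(E_s)+O(\lambda^2)$.

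The upper separatrix lies in $p\ge p_s$, because $H(p_s,\psi)\le E_s$. The hypothesis of Lemma 2 thus holds for small $\lambda$, and this current is $\zeta_\uparrow$.

**Case (ii).** At $\zeta=\bar\zeta_\uparrow(E_s)$ we have:

$$\frac{d}{dE}\int\hat D(y_E^\uparrow)\,d\psi=\int\frac{\hat D'(y_E^\uparrow)}{\partial_pH}\,d\psi\;\longrightarrow\;-\infty\qquad\text{as }E\downarrow E_s$$

Indeed, $\hat D'(p_s)<0$, and $\partial_pH$ vanishes linearly at the saddle along the separatrix. The integral of $\hat D$ is zero at $E_s$, so it is negative just above. There, $\bar\zeta_\uparrow(E)<\bar\zeta_\uparrow(E_s)$. ∎

## APPENDIX E : CONTOUR AVERAGES FOR THE IP-STNO

Set $\theta=(\psi-\pi/2)/2\in[-\pi/2,\pi/2]$, so that $1+\sin\psi=2\cos^2\theta$.

**Case "Dx2".** Here $\mu=1$ and $\rho\propto p^{-2}$, and $s$ does not depend on $p_0$. With $X=p_g/p$, the separatrix is $X-1-\ln X=z^2/2$, where $z=\pm2s\cos\theta$. The condition $\langle D\rangle=0$ is $p_g/p_0=\langle X\rangle$. Series inversion gives:

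$$X=1+z+\frac{z^2}{3}+\frac{z^3}{36}-\frac{z^4}{270}+O(z^5)$$

Averaging over $\theta$ and using $\delta=2N(p_g-p_0)$ yields Eq. 16.

**Case "Cx2".** Here $\mu=p$ and $\rho$ is constant. Let $b=a_g\varepsilon_1/|N|=s^2p_0$ and $A=p_g+b\sin\psi$. The contours are $p=A\pm Q$, with $Q=\sqrt{A^2-P^2}$ and $P^2$ constant. The separatrix has $P=p_s=p_g-b$, so that:

$$Q=2\sqrt b\,\cos\theta\,\sqrt{p_g-b\sin^2\theta}$$

Put $b=p_g\sin^2\vartheta$ with $\vartheta>0$, and $\sqrt b\,\sin\theta=\sqrt{p_g}\,\sin u$. Then $\langle Qf\rangle=(4p_g/\pi)\int_0^{\vartheta}f\cos^2u\,du$ for any $f$ even in $\theta$. Taking $f=1$ and $f=A$ gives:

$$\langle p\rangle=\frac{2p_g}{\pi}\left[\frac\pi2\pm(\vartheta+\sin\vartheta\cos\vartheta)\right]$$

$$\langle p^2\rangle=\frac{2p_g^2}{\pi}\left[\left(\frac\pi2\pm\vartheta\right)(1+2\sin^2\vartheta)\pm3\sin\vartheta\cos\vartheta\right]$$

The condition $p_0=\langle p^2\rangle/\langle p\rangle$ is Eq. 17, with $R=p_0/p_g$ and the sign absorbed in $\vartheta$.

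On a lower contour with $0<P<p_s$, we have $p<P$ and $\partial\ln p/\partial\ln P=w(p)=2P^2/(P^2-p^2)$. This function is positive and increasing in $p$. Chebyshev's inequality with the weight $p$ gives:

$$\frac{\partial}{\partial\ln P}\ln\frac{\langle p^2\rangle}{\langle p\rangle}=2\,\frac{\langle p^2w\rangle}{\langle p^2\rangle}-\frac{\langle pw\rangle}{\langle p\rangle}>0$$

The maximum in Eq. 15 is therefore reached on the separatrix at every amplitude.

## REFERENCES

[1] A. Slavin and V. Tiberkevich, IEEE Trans. Magn. **45**, 1875 (2009).

[2] P. Tabor, V. Tiberkevich, A. Slavin and S. Urazhdin, Phys. Rev. B **82**, 020407(R) (2010).

[3] R. Bonin, G. Bertotti, C. Serpico, I. D. Mayergoyz and M. d'Aquino, Eur. Phys. J. B **68**, 221 (2009).

[4] G. Bertotti, I. D. Mayergoyz and C. Serpico, *Nonlinear Magnetization Dynamics in Nanosystems* (Elsevier, 2009).

[5] S. Perna, L. Lopez-Diaz, M. d'Aquino and C. Serpico, Sci. Rep. **6**, 31630 (2016).

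[6] H.-H. Chen, C.-M. Lee, L. Zeng, W.-S. Zhao and C.-R. Chang, arXiv:2003.10729.

[7] F. Tricomi, Ann. Scuola Norm. Sup. Pisa **2**, 1 (1933).

[8] M. Levi, F. C. Hoppensteadt and W. L. Miranker, Quart. Appl. Math. **36**, 167 (1978).

[9] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983).

[10] S. Schecter, SIAM J. Math. Anal. **18**, 1142 (1987).

[11] V. H. Purrello, J. L. Iguain, V. Lecomte and A. B. Kolton, arXiv:2006.04912.

[12] J. Hem, L. D. Buda-Prejbeanu and U. Ebels, Phys. Rev. B **100**, 054414 (2019).

[13] J. Hem, L. D. Buda-Prejbeanu and U. Ebels, *Bifurcation analysis of strongly nonlinear injection locked spin torque oscillators*, arXiv:2204.04454.

[14] G. F. D. Duff, Ann. of Math. **57**, 15 (1953).

[15] K. P. Hadeler and F. Rothe, J. Math. Biol. **2**, 251 (1975).

[16] C. Rousseau and H. Żołądek, J. Differential Equations **94**, 41 (1991).
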